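\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathrm{d}}

\begin{document}

\title{All first order subequations of the cubic complex Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification of exact traveling waves of the cubic complex
Ginzburg--Landau equation has so far assumed the squared modulus to be
meromorphic. We remove this assumption from the subequation method.
For all values of the parameters with $q/p$ not real, any traveling wave whose
squared modulus obeys an autonomous first order algebraic ODE is elliptic or
degenerate elliptic, and this ODE has degree two or four. The wave therefore
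belongs to one of four known families. The proof includes the resonant values of
$q/p$, for which the Fuchs indices are rational and there are infinitely many
Puiseux series.
\end{abstract}

\noindent\textit{Keywords}: solitary waves, cubic complex Ginzburg--Landau
equation, subequation, Puiseux series, invariant algebraic curve, residues.

\section{Introduction}

Consider the one-dimensional cubic complex Ginzburg--Landau equation (CGL3)
\begin{equation}
iA_t+pA_{xx}+q|A|^2A-i\gamma A=0,\qquad p,q\in\mathbb C,\quad
\gamma\in\mathbb R,\quad p\gamma\,\Im(q/p)\neq0,
\end{equation}
and its traveling waves $A=\sqrt{M(\xi)}\exp i(\varphi(\xi)-\omega t)$,
$\xi=x-ct$, with $c,\omega$ real. Define the real parameters
\begin{gather*}
d=d_r+id_i=\frac qp,\qquad s_r-is_i=\frac1p,\qquad \kappa=cs_i,\\
\lambda_r=s_i\gamma-s_r\omega-\frac{c^2s_r^2}4,\qquad
\lambda_i=s_r\gamma+s_i\omega+\frac{c^2s_rs_i}2 .
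\end{gather*}
The variables $M$, $\sigma=M'/(2M)$ and $\psi=\varphi'-cs_r/2$ obey
\begin{equation}
\begin{cases}
M'=2\sigma M,\\
\sigma'=-\sigma^2+\psi^2+\kappa\sigma+\lambda_r-d_rM,\\
\psi'=-2\sigma\psi+\kappa\psi+\lambda_i-d_iM.
\end{cases}
\label{sys}
\end{equation}
A \textit{subequation} is an equation $F(M,M')=0$, with $F$ an irreducible
polynomial with constant coefficients, which is satisfied by some local analytic
solution of (\ref{sys}), real or complex, with $M$ nonconstant. Its degree $m$ is
the degree of $F$ in $M'$.

Musette and Conte \cite{MC2003} proposed to search for subequations instead of
solutions, and gave a linear algorithm for each $m$. They assumed the solution
to be singlevalued, had no upper bound on $m$, and expected an elliptic solution
of codimension zero, that is, one without any constraint on the parameters.
Hone \cite{Hone} and Vernov \cite{Vernov} excluded such an elliptic solution by
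summing residues in a period parallelogram. Following an argument of Eremenko
\cite{Eremenko}, Conte and Ng \cite{CN2012} proved that any $M$ meromorphic on
$\mathbb C$ is elliptic or degenerate elliptic. Conte, Musette, Ng and Wu
\cite[Theorem 1 and Table 1]{CMNW2023} then proved that the nonconstant
meromorphic solutions of CGL3 form exactly four families:
\begin{enumerate}
\item the propagating hole \cite{BN1985}, of codimension one,
\item the pulse \cite{PS1977}, of codimension two,
\item the front \cite{NB1984}, of codimension two,
\item an unbounded elliptic solution with $d_r=0$, of codimension two.
\end{enumerate}
Any further exact wave must thus be nonmeromorphic, a question left open in
\cite{CMNW2022}.

A subequation may well have a multivalued general solution, and for CGL3 the
local analysis does not forbid this. Near a movable singularity
$A\sim(\xi-\xi_0)^{-1+i\alpha}$, and two of the Fuchs indices are
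$(7\pm\sqrt{1-24\alpha^2})/2$ \cite{CT1989,CM1993}. They are rational for a set of
values of $d_i/d_r$ which is dense in $|d_i/d_r|\le6\sqrt6/47$, a range adjacent
to the nonlinear Schr\"odinger limit. For these \textit{resonant} values the
Puiseux series contain arbitrary coefficients, and a subequation could a priori
carry any number of them. Counting series, as in \cite{Eremenko,CN2012} or in the
Puiseux series method of Demina \cite{Demina2020,Demina2021}, then gives no bound
on $m$. This is the dicritical obstruction in the Poincar\'e problem
\cite{Carnicer}. Our result covers these values as well.

\begin{theorem}
Let $d_i\ne0$, and let $d_r,\kappa,\lambda_r,\lambda_i$ be arbitrary real numbers.
Every subequation of (\ref{sys}) has degree $m=2$ or $m=4$, and the corresponding
solution $M$ is an elliptic function, a rational function of one exponential, or
a rational function of $\xi$.
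\end{theorem}

By \cite{CMNW2023}, such a traveling wave of CGL3 belongs to one of the four
families above. In the nonresonant case the theorem follows from local analysis
alone, so the substance of the paper is the resonant case. There we transfer
Hone's residue criterion from the period parallelogram to the Riemann surface of
the subequation, whose genus is arbitrary. We then compare the residues at the
poles with the eigenvalues at the fixed points, in the spirit of the index theorem
of Camacho and Sad \cite{CS1982}.

Section \ref{secKnown} sets the notation and recalls two known solutions.
Section \ref{secSurface} describes the Riemann surface and reduces the theorem to
the absence of branched poles. Sections \ref{secPoles} and \ref{secFixed} establish
the residue relations, and section \ref{secResults} shows that a branched pole
contradicts them. Section \ref{secDomain} discusses the scope of the result.

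\section{The two families of poles and the known solutions}\label{secKnown}

With $\lambda=\lambda_r+i\lambda_i$, $u=\sigma+i\psi$ and $v=\sigma-i\psi$, the
system (\ref{sys}) reads
\begin{equation}
M'=(u+v)M,\quad u'=-u^2+\kappa u+\lambda-dM,\quad
v'=-v^2+\kappa v+\bar\lambda-\bar dM. \label{uv}
\end{equation}
The variables $R=\sigma M$, $J=\psi M$, $K=uvM$ are linked by $MK=R^2+J^2$ and obey
\begin{equation}
\begin{aligned}
M'&=2R,& R'&=K+\kappa R+\lambda_rM-d_rM^2,\\
J'&=\kappa J+\lambda_iM-d_iM^2,\quad&
K'&=2\kappa K+2(\lambda_r-d_rM)R+2(\lambda_i-d_iM)J .
\end{aligned}\label{poly}
\end{equation}
The dominant behaviour $M\sim C\chi^{-2}$, $\psi\sim\alpha\chi^{-1}$,
$\chi=\xi-\xi_0$, requires
\begin{equation}
d_iC=3\alpha,\qquad d_rC=\alpha^2-2. \label{dom}
\end{equation}
There are two real solutions, or \textit{families}, $(\alpha,C)$ and
$(\alpha^*,C^*)=(-2/\alpha,-2C/\alpha^2)$. We denote
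\begin{equation}
\begin{gathered}
e=\alpha^2,\qquad k=\frac\kappa3,\qquad a=\lambda_r+2k^2,\qquad
b=\frac{\lambda_i}\alpha,\qquad \Omega=\frac{(e-2)k}{2e},\\
r=\frac{(e-1)b-2a}{1+3e},\qquad w=b-3r=\frac{6a+4b}{1+3e},\qquad
h=\frac{6k^2}e-w .
\end{gathered}\label{notation}
\end{equation}
A star denotes the same quantity for the other family, so that
\begin{equation}
e^*=\frac4e,\qquad b^*=-\frac{eb}2,\qquad h^*=-\frac{eg}2,\qquad\text{where }\
g=\frac{4(3a-eb)}{12+e}-3k^2. \label{star}
\end{equation}

We need two of the known solutions, which can be checked by substitution.
For $h=0$ the hole is
\begin{equation}
\frac MC=\Big(T+\frac k2\Big)^2+\frac{k^2}e,\qquad
\psi=\alpha(T+\Omega)-\frac{CkT'}{\alpha M},\qquad T'=r+\frac{k^2}4-T^2 .
\label{hole}
\end{equation}
For $a=b=0$ the front is
\begin{equation}
M=CT^2,\qquad\psi=\alpha T,\qquad T'=kT-T^2. \label{front}
\end{equation}
Each describes a rational curve with parameter $T$, on which $M$ has the single
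double pole $T=\infty$. The same formulae hold for the starred family.

From now on, $M$ is multiplied by a real constant so that $C=1$.

\section{The Riemann surface of a subequation}\label{secSurface}

Let a solution of (\ref{sys}) obey a subequation. Then $\sigma$, $\sigma'$ and
$\psi^2$ belong to $\mathbb C(M,M')$. Hence $\mathbb C(M,\sigma,\psi)$ is the
function field of a compact Riemann surface $S$, which is the normalization of an
irreducible invariant curve of (\ref{sys}). On $S$, $\D\xi=\D M/M'$ is a
meromorphic differential. A point of $S$ is called \textit{finite} if $M,R,J,K$
are finite there, and a \textit{pole} otherwise. The letter $t$ now denotes a local
parameter on $S$.

\begin{lemma}\label{lemPoints}
(i) At a pole one can choose $t$ so that $\D\xi=\D\chi$, $\chi=t^\theta$, with
$\theta$ a positive integer. The dominant behaviour is that of one of the two
families (\ref{dom}).

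(ii) At a finite point $\D\xi$ does not vanish. If $u$ (or $v$) is infinite
there, then $\D\xi$ is holomorphic and $u\,\D\xi$ (or $v\,\D\xi$) has residue $1$.
If $\D\xi$ is infinite there, the point lies over a fixed point of (\ref{uv}).
\end{lemma}

\begin{proof}
(i) Give $(X_1,\dots,X_4)=(M,R,J,K)$ the weights $(w_j)=(2,3,3,4)$. Let
$\theta=\max(-\ord X_j/w_j)>0$ and $X_j^0=\lim t^{w_j\theta}X_j$, so that $X^0\ne0$.
The terms of highest weight in (\ref{poly}) form the vector
\[
V^0=\big(2R,\ K-d_rM^2,\ -d_iM^2,\ -2M(d_rR+d_iJ)\big).
\]
Since $d_i\ne0$, on the cone $MK=R^2+J^2$ it vanishes only at the origin.
The system gives
\[
\big(-w_j\theta X_j^0+o(1)\big)\,\D t=\big(V_j^0(X^0)+o(1)\big)\,t^{1-\theta}\D\xi .
\]
Both leading vectors are nonzero, so $\D\xi$ has order $\theta-1$. Thus $\theta$ is
an integer and we may take $\chi=t^\theta$. Then $V^0_j(X^0)=-w_jX^0_j$, which
forces $X_1^0\neq0$ and yields (\ref{dom}).

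(ii) If $\D\xi$ is holomorphic, Cauchy's theorem for (\ref{poly}) shows that
$M,R,J,K$ are power series in $\int\D\xi$. They generate the function field, so
$\int\D\xi$ is a local parameter. If $u$ is infinite, (\ref{uv}) gives
$\D(1/u)=(1+o(1))\D\xi$, which proves the second statement, and similarly for $v$.
If $\D\xi$ is infinite, then $M,u,v$ are therefore finite, and the right hand sides
of (\ref{uv}) must vanish.
\end{proof}

A pole is called \textit{branched} if $\theta>1$. To study the series at a pole of
the family $\alpha$, we introduce
\[
\Lambda=\frac J\alpha+R-kM ,
\]
in which the leading terms cancel. By (\ref{poly}), the function
$P=K-2kR+k^2M-(1+e)M^2$ satisfies
\[
P=\Lambda'-3k\Lambda-(a+b)M,\qquad
P'-4kP=2(a-eb)(R-kM)+2e(b-3M)\Lambda .
\]
The equation for $J'$ and the elimination of $P$ give, respectively,
\begin{gather}
\Lambda'-3k\Lambda=\tfrac12M''-\tfrac52kM'+(3k^2+b)M-3M^2,\label{I}\\
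\Lambda''-7k\Lambda'+2e(3M-3r+h)\Lambda+(1+3e)rM'+k\big((1+e)w-6er\big)M=0.\label{II}
\end{gather}
The terms $\chi^{j-2}$ of $M$ and $\chi^{j-3}$ of $\Lambda$ are said to have
\textit{relative order} $j$.

\begin{lemma}\label{lemSeries}
Each family contains at most one unbranched pole of $S$. Its Laurent series is real
and depends only on the parameters. If the family $\alpha$ contains a branched
pole, then
\begin{equation}
6e=\delta(1-\delta),\qquad \delta\in\mathbb Q,\qquad 0<\delta\le\tfrac12,
\label{reson}
\end{equation}
$\theta$ is the denominator of $\delta$, and $\Lambda$ contains a noninteger power
of $\chi$. At such a pole all relative orders are sums of the numbers $1$,
$3+\delta$, $4-\delta$, and when $k=0$ they are sums of $2$, $3+\delta$, $4-\delta$.
\end{lemma}

\begin{proof}
At relative order $j>0$, equation (\ref{II}) determines the coefficient of
$\Lambda$, multiplied by $(j-3)(j-4)+6e$, from lower orders. Then (\ref{I})
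determines the coefficient of $M$, multiplied by $(j+1)(j-6)/2$. At $j=6$ the
latter is determined instead by $MK=R^2+J^2$, where it has the factor $7(1+e)$.

Since $e>0$, the factor $(j-3)(j-4)+6e$ has no integer zero. So there is at most one
Laurent series, and it is real. If $\theta>1$, a noninteger order must occur. The
smallest one occurs in $\Lambda$ and is a rational zero of this factor. The zeros
are then $3+\delta$ and $4-\delta$, with $\delta$ as in (\ref{reson}). The
statement on the orders follows from the recursion by induction, and it gives the
value of $\theta$.
\end{proof}

Let $N$ and $N^*$ be the sums of the integers $\theta$ over the poles of the
families $\alpha$ and $\alpha^*$.

Suppose that no pole is branched. By Lemma \ref{lemPoints}, $\D\xi$ has no zero,
so $\D/\D\xi$ is a holomorphic vector field on the compact surface $S$. Either $S$
is a torus and $M$ is elliptic, or $S$ is a sphere and $M$ is rational in $\xi$ or
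in one exponential. Moreover $N,N^*\le1$, and $M$ has degree $2(N+N^*)\in\{2,4\}$
on $S$. This degree equals $m$, because $M/M'$ is a local parameter at each pole and
${M'}^2/M^3$ separates the two families, so that $M,M'$ generate the function
field. The theorem thus holds in this case.

\textit{From now on we assume that the family $\alpha$ contains a branched pole,
and we look for a contradiction.} By (\ref{reson}), $e\le1/24$. Hence $e^*\ge96$,
and the other family has no branched pole. Let $N_0$ be the contribution of the
branched poles to $N$. Then $\delta N_0$ is a positive integer and
$6eN_0^2=\delta N_0(N_0-\delta N_0)$, so that
\begin{equation}
\begin{gathered}
0<e\le\tfrac1{24},\qquad N\ge2,\qquad Ne\ge\tfrac1{12},\qquad N^*\in\{0,1\},\\
N-N_0\in\{0,1\},\qquad 6eN_0^2\in\mathbb Z .
\end{gathered}\label{range}
\end{equation}

\section{The residues at the poles}\label{secPoles}

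Write $\Res$ for the coefficient of $\chi^{-1}\D\chi$. The residue on $S$ is $\theta$
times this coefficient. The residues below involve sums of relative orders equal to
an integer at most $5$, or equal to $8$ when $k=0$. By Lemma \ref{lemSeries}, neither
$3+\delta$ nor $4-\delta$ can enter such a sum. \textit{These residues therefore do
not depend on the arbitrary coefficients}, and they can be computed from the
integer terms
\[
M=\chi^{-2}+k\chi^{-1}+\sum_{j\ge0}M_j\chi^j,\qquad
\Lambda=r\chi^{-1}+\sum_{j\ge0}\Lambda_j\chi^j .
\]
With $r_1=r+k^2/4$, equations (\ref{I})--(\ref{II}) give
\begin{align*}
M_0&=\frac{4r+w}6+\frac{5k^2}{12},&
\Lambda_0&=-k\,\frac{3(2-e)r+(1+e)w}{6e},\\
M_1&=\frac{kr_1}3,&
\Lambda_1&=r\Big(\frac{r_1}3-\frac h6\Big),\\
5M_2&=\frac{r_1^2}3-\frac{h(4r+w)}{12},&
\Lambda_2&=kh\,\frac{(5+3e)r+2(1+e)w}{12(1+3e)},\\
3M_3&=-11kM_2+\tfrac23kr_1^2-\tfrac12krh-2\Lambda_2 .
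\end{align*}
Consequently
\begin{gather}
\Res M\D\xi=k,\qquad \Res J\D\xi=\alpha(k^2+r),\label{resMJ}\\
\Res M'\D M=-12M_3-4kM_2=-\frac{4kha}{3(1+3e)},\notag\\
\Res\Lambda\,\D M=-2\Lambda_2-k\Lambda_1+rM_1=-\frac{2kh(a+b)}{3(1+3e)},\qquad
\Res J\,\D M=-\frac{2kh\lambda_i}{3(1+3e)}.\notag
\end{gather}
The differentials $M'\D M$ and $J\,\D M$ are holomorphic at all finite points. Their
residues at the starred pole follow by starring the formulae and multiplying by
${C^*}^2=4/e^2$. The residue theorem on $S$ and (\ref{star}) give
\begin{equation}
\frac{Nh}{1+3e}=\frac{2N^*g}{12+e}\qquad\text{if }k\ne0\text{ and }(a,b)\ne(0,0).
\label{rel1}
\end{equation}

When $k=0$ we need one more relation. Put $\zeta=h/2-r$, so that $b=r-2\zeta$ and
$a+b=-er-(1+e)\zeta$. The relation $MK=R^2+J^2$, used to find $M_4$, becomes
\[
M\Lambda'-(a+b)M^2=(1+e)(R^2-M^3)-2e\Lambda R+e\Lambda^2 .
\]
Together with (\ref{I})--(\ref{II}) it gives
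\begin{gather*}
M_0=\frac{r-\zeta}3,\qquad M_2=\frac{\zeta^2}{15},\qquad
\Lambda_1=-\frac{r\zeta}3,\qquad\Lambda_3=-\frac{rM_2}3,\\
-189(1+e)M_4=2(1+e)\zeta^3+(1+4e)r^3+(12e-3)r^2\zeta+12er\zeta^2,\\
(20+6e)\Lambda_5=-(4+18e)rM_4+\tfrac83er\zeta M_2,\qquad
9M_6=5\Lambda_5+rM_4+3M_2^2 .
\end{gather*}
Therefore
\[
\Res R^3\D\xi=9M_6-3M_2^2
=\frac{2er\,[(r+\zeta)(r-2\zeta)^2+4e(r+\zeta)^3]}{9(1+e)(10+3e)}
=\frac{e\,h(h+b)(b^2+eh^2)}{27(1+e)(10+3e)} .
\]
The differential $R^3\D\xi=R^2\D M/2$ is holomorphic at all finite points, and its
starred residue carries the factor ${C^*}^3=-8/e^3$. Hence, for $k=0$,
\begin{equation}
Nh(h+b)(b^2+eh^2)=N^*Q\,g(g+b)(4g^2+eb^2),\qquad
Q=\frac{(1+e)(10+3e)}{(4+e)(6+5e)} .\label{rel2}
\end{equation}

\textit{Remark}. These computations are valid for every $e>0$. For $N=1$, $N^*=0$,
they single out the hole ($h=0$), the front ($a=b=0$) and the pulse ($k=r=0$). For
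$N=N^*=1$ and $e=2$, relation (\ref{rel1}) becomes $\lambda_r=\kappa^2/6$, which is
the constraint on the elliptic solution of \cite{CMNW2023}.

\section{The residues at the fixed points}\label{secFixed}

The fixed points of (\ref{sys}) are the plane waves ($\sigma=0$) and the points of
zero amplitude ($M=0$); their role in the dynamics is described in \cite{vSH}.
At a point of $S$ where $\D\xi$ is infinite, write $\D\xi=\D t/(t\mu(t))$ and call
$\mu=\mu(0)$ the \textit{exponent} of the point. Thus $\mu=0$ if $\D\xi$ has a
multiple pole, and otherwise the residue of $\D\xi$ is $1/\mu$. The next lemma is
a standard fact about separatrices.

\begin{lemma}\label{lemBranch}
At least one eigenvalue of the fixed point belongs to $\{\mu,2\mu,3\mu,\dots\}$.
Suppose that exactly one does, counted with multiplicity. Then it equals $\mu$, the
branch of the curve is smooth and tangent to its eigenvector, and no other branch
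of an invariant curve at this fixed point has the exponent $\mu$.
\end{lemma}

\begin{proof}
Center the coordinates $X$ at the fixed point. The leading term $X_nt^n$ of the
branch is an eigenvector with eigenvalue $n\mu$. In the second case, choose
coordinates $(Y,Z)\in\mathbb C\times\mathbb C^2$ in which the linear part is
$\operatorname{diag}(\mu_1,L)$, where $L$ has no eigenvalue in $\{\mu,2\mu,\dots\}$.
All the matrices $n\mu_1-L$, $n\ge1$, are invertible, so there is a unique formal
invariant curve $Z=\Phi(Y)=O(Y^2)$. On the branch, $W=Z-\Phi(Y)$ obeys
$\mu(t)\,t\,\D W/\D t=(L+O(t))W$, and its leading term shows that $W=0$. The branch
is therefore this formal curve, $Y$ is a local parameter, and $\mu=\mu_1$.
\end{proof}

Both relations of this section involve the real number
\begin{equation}
\Theta=\tfrac12(Neh+N^*e^*h^*)=\tfrac12Neh-N^*g .\label{Theta}
\end{equation}

\subsection{Plane waves}

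The two plane waves $P_{\pm\tau}$ are given by $\psi=\alpha(\Omega+\tau)$,
$M=M_\tau=M_c+k\tau$, where
\begin{equation}
M_c=\frac b3+k\Omega,\qquad
e\tau^2=\frac{(2+e)^2k^2}{4e}-a-\frac{(2-e)b}3=er_1+\frac{(1+e)h}6 .\label{pw}
\end{equation}
So $\tau$ is real or purely imaginary. The characteristic polynomial of (\ref{sys})
at $P_\tau$ is
\[
\mu^3-6k\mu^2+E\mu+12e\tau M_\tau,\qquad E=17k^2-4a+6(e-2)M_\tau .
\]
Let $E_c$ be the value of $E$ with $M_\tau$ replaced by $M_c$. For $\tau\neq0$ the
eigenvalues are $-2\tau\nu_j$, where $\nu_1,\nu_2,\nu_3$ are the zeros of
\begin{equation}
\begin{aligned}
\Pi(\nu)&=4\tau^2\nu^3+12k\tau\nu^2+E\nu-6eM_\tau\\
&=4\tau^2\nu^3+E_c\nu-6eM_c+6k\tau(2\nu+e)(\nu-1).
\end{aligned}\label{Pi}
\end{equation}
Substitution gives
\begin{equation}
\Pi(1)=\frac{2(1+e)(1+3e)}{3e}\,h,\qquad
\Pi\Big(-\frac e2\Big)=\frac{e(4+e)(12+e)}{24}\,g .\label{Pival}
\end{equation}

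\begin{lemma}\label{lemPW}
If $\tau M_\tau M_{-\tau}\ne0$, there exist integers $n_1,n_2,n_3\ge0$ such that
\begin{equation}
\sum_{j=1}^3\frac{n_j}{\nu_j}=N-\frac{2N^*}e+\frac{2\Theta}{3eM_\tau}.\label{rel3}
\end{equation}
Moreover $n_j\le1$, unless $\nu_i/\nu_j$ is real and $\ge1$ for some $i\neq j$.
\end{lemma}

\begin{proof}
Consider the differential
\begin{equation}
\big(J/\alpha-(\Omega-\tau)M\big)\D\xi=(\psi/\alpha-\Omega+\tau)M\,\D\xi .\label{form}
\end{equation}
It is holomorphic over the fixed points of zero amplitude. Indeed
$M\D\xi=\D M/(2\sigma)$, and $\sigma\neq0$ there since $M_{\pm\tau}\neq0$. The
eigenvalues at $P_{\pm\tau}$ are nonzero, so $\D\xi$ has only simple poles over
these points. Hence (\ref{form}) is holomorphic over $P_{-\tau}$, and it has the
residue $2\tau M_\tau/\mu$ at a point of exponent $\mu$ over $P_\tau$.

By (\ref{resMJ}), its residue is $\theta(M_\tau+h/3)$ at a pole of the family
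$\alpha$, and $-2M_\tau/e+e^*h^*/(3e)$ at the starred pole. The residue theorem
shows that the right hand side of (\ref{rel3}) is the sum of $-2\tau/\mu$ over the
points lying over $P_\tau$.

Attach each such point to an eigenvalue of smallest modulus in $\{\mu,2\mu,\dots\}$.
If this eigenvalue is $-2\tau\nu_j=n\mu$, the point contributes $n/\nu_j$.
The last statement follows from Lemma \ref{lemBranch}.
\end{proof}

\subsection{Zero amplitude}

Let $\rho=\rho_r+i\rho_i$ be a square root of $\lambda+\kappa^2/4$, and assume
$\rho\ne0$. There are four fixed points $M=0$, $u=\kappa/2\pm\rho$,
$v=\kappa/2\pm\bar\rho$, which we label by the two signs. Their eigenvalues are
$u+v$, $\kappa-2u$ and $\kappa-2v$. Let $n_{\pm\pm}$ be the sum of the orders of $M$
at the points of $S$ which lie over the fixed point $(\pm,\pm)$ and where $\D\xi$
is infinite.

\begin{lemma}\label{lemZero}
Assume $N^*=1$ and $\rho\neq0$. Then $n_{+-}=n_{-+}$ and
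\begin{equation}
2\Theta=n_{++}\Big(\frac{\kappa^2}4-\frac{\kappa\rho_r}2+\rho_i^2\Big)
+n_{--}\Big(\frac{\kappa^2}4+\frac{\kappa\rho_r}2+\rho_i^2\Big)
+2n_{+-}\Big(\frac{\kappa^2}4-\rho_r^2\Big).\label{rel4}
\end{equation}
If $\rho$ is real and $2\rho>|\kappa|$, then $n_{++},n_{--}\le1$.
If $\lambda_i\ne0$, then one of the following holds:
\begin{equation}
\Theta=0,\qquad
\Big(\Theta-\frac{\kappa^2}4\Big)(\Theta+\lambda_r)=\frac{\lambda_i^2}4,\qquad
\Theta+\lambda_r=\frac{\kappa^2}4 .\label{options}
\end{equation}
\end{lemma}

\begin{proof}
The curve and its complex conjugate share the real Laurent series of the starred
pole, so they coincide. Conjugation exchanges $(+,-)$ and $(-,+)$, whence
$n_{+-}=n_{-+}$. The system (\ref{sys}) implies the two identities
\begin{align*}
(\kappa\lambda_r-\kappa d_rM-\lambda_i\psi+d_iJ)\D\xi
&=\kappa\,\D\sigma-\psi\,\D\psi+\Big(\frac{\kappa(\sigma-\kappa)}2-\psi^2\Big)\frac{\D M}M,\\
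(\kappa\psi+\lambda_i-d_iM)\D\xi&=\D\psi+\psi\,\frac{\D M}M .
\end{align*}
At the poles, the left hand sides and (\ref{resMJ}) give the total residues
$2\Theta$ and $0$. At finite points where $u$ or $v$ is infinite, the left hand
sides have purely imaginary residues by Lemma \ref{lemPoints}. Over the fixed points
we use the right hand sides, which are holomorphic if $M\neq0$. We have
$(\sigma,\psi)=(\kappa/2\pm\rho_r,\pm\rho_i)$ at $(\pm,\pm)$, and
$(\sigma,\psi)=(\kappa/2\pm i\rho_i,\mp i\rho_r)$ at $(\pm,\mp)$. The real parts of
the two sums of residues give (\ref{rel4}) and $\rho_i(n_{++}-n_{--})=0$.

Since $\D M/M=(u+v)\D\xi$, a point where $M$ has order $n$ has the exponent
$\mu=(u+v)/n$. If no other eigenvalue lies in $\{\mu,2\mu,\dots\}$, Lemma
\ref{lemBranch} shows that this point is unique and that $n=1$, because the
eigenvector of $u+v$ is transverse to the plane $M=0$.

This applies at $(\pm,\pm)$ when $\rho$ is real and $2\rho>|\kappa|$, since
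$u+v=\kappa\pm2\rho$ and the other eigenvalues $\mp2\rho$ have opposite signs. It
applies at all four points when $\lambda_i=2\rho_r\rho_i\ne0$. Indeed, at
$(\pm,\pm)$, $u+v$ is real and the other eigenvalues are not. At $(\pm,\mp)$, $u+v$
has imaginary part $\pm2\rho_i$, and both others have imaginary part $\mp2\rho_i$.

Thus, for $\lambda_i\ne0$,
\[
\Theta=n_{++}(\kappa^2/4+\rho_i^2)+n_{+-}(\kappa^2/4-\rho_r^2),\qquad
n_{++},n_{+-}\in\{0,1\}.
\]
With $\rho_r^2-\rho_i^2=\lambda_r+\kappa^2/4$, this gives (\ref{options}) according
as $n_{++}+n_{+-}$ is $0$, $1$ or $2$.
\end{proof}

\section{Results for CGL3: there is no branched pole}\label{secResults}

We distinguish three cases. All the numerical bounds below follow from
(\ref{range}).

\subsection{One family of poles}

Assume $N^*=0$. Relation (\ref{rel1}) for $k\ne0$, and relation (\ref{rel2}) with
$h+b=3r$ for $k=0$, show that $r=0$ or $h=0$.

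If $r=0$, the function $\Lambda$ is finite on all of $S$, hence constant. This
contradicts Lemma \ref{lemSeries}.

Let $h=0$ and $r\ne0$. Then $\Theta=0$, $\tau^2=r_1$, and
\[
M_{\pm\tau}=\Big(\frac k2\pm\tau\Big)^2+\frac{k^2}e\neq0,\qquad
E=6eM_\tau-4\tau(\tau+3k).
\]

If $\tau=0$, the residues of (\ref{form}) at the poles add up to $NM_c\ne0$. As in
Lemma \ref{lemPW}, the only other possible residues lie over $P_0$, where the
coefficient of $\D\xi$ in (\ref{form}) vanishes. So some point over $P_0$ has the
exponent $0$. The eigenvalue $0$ is simple since $E\ne0$, and the curve
(\ref{hole}) also has the exponent $0$ at $T=0$. By Lemma \ref{lemBranch} the two
curves coincide, so $N=1$, a contradiction.

If $\tau\ne0$, then $\nu_1=1$, and $\nu_2,\nu_3$ are the roots of
\begin{equation}
4\tau^2\nu^2+4\tau(\tau+3k)\nu+6eM_\tau=0 .\label{quad}
\end{equation}
Relation (\ref{rel3}) reads $n_1+n_2/\nu_2+n_3/\nu_3=N\ge2$.

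When $k/\tau$ is real, choose the sign of $\tau$ so that $k/\tau\ge0$. Then
$\nu_2+\nu_3<0$ and $\nu_2\nu_3>0$, so $\nu_2$ and $\nu_3$ have negative real parts.
Hence $n_1\le1$, and the left hand side has real part at most $1$, which is
impossible.

Otherwise $k\neq0$ and $\tau$ is imaginary. Then $\Re(\nu_2+\nu_3)=-1$, and the only
possible real root of (\ref{quad}) is $-e/2$. So $n_1\le1$ again, and the relation
requires, say, $\Re\nu_2>0>\Re\nu_3$ and $n_2\ge1$. The root $\nu_2$ is not real,
and Lemma \ref{lemPW} gives $n_2,n_3\le1$. Since $N$ is real, $n_2=n_3=1$, that is,
\[
-2\tau(\tau+3k)=3e(N-n_1)M_\tau .
\]
The imaginary part of this equality is $-6=3e(N-n_1)$, which is impossible.

\subsection{Two families of poles, $k\neq0$}

Assume $N^*=1$. Then, whatever the value of $k$,
\begin{equation}
g\ne0,\qquad (a,b)\ne(0,0).\label{nondeg}
\end{equation}
Otherwise the starred Laurent series would be that of (\ref{hole}) or
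(\ref{front}). Our curve would be this rational curve, which has no branched pole.

Let $k\neq0$, and rescale $\xi$ so that $k=\sqrt e$. Define
\[
z=-\frac{(12+e)g}{6(2+e)},\qquad
\varepsilon=\frac{2(1+3e)^2}{N(12+e)^2},\qquad
\beta=\frac{48-37e-18e^2}{(12+e)^2}.
\]
One has $0<\varepsilon<0.009$ and $0.32<\beta<1/3$. Relation (\ref{rel1}) says that
$(1+3e)h=-6(2+e)\varepsilon z$. Solving (\ref{notation}) and (\ref{star}) for $a$
and $b$, we obtain
\begin{equation}
\begin{gathered}
a=\tfrac72e-(1-e\varepsilon)z,\qquad
b=\tfrac32\big(1-\tfrac e2+(1+2\varepsilon)z\big),\\
\Theta=(1+e\beta)z,\qquad
\Theta+\lambda_r=e\big(\tfrac32+(\beta+\varepsilon)z\big).
\end{gathered}\label{param}
\end{equation}

\textit{(a) The case $b=0$.} Then $-1<z<-0.96$ and $0.96<\lambda_r<1.07$. So
$\rho=\sqrt{\lambda_r+9e/4}$ is real, $0.97<\rho<1.09$, and $2\rho>\kappa$.
Relation (\ref{rel4}) becomes
\[
2(n_{+-}-1)\lambda_r+e\big(3+2(\beta+\varepsilon)z\big)\in
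\Big\{0,\ \tfrac94e\pm\tfrac32\rho\sqrt e,\ \tfrac92e\Big\}.
\]
The number $3+2(\beta+\varepsilon)z$ lies in $(2.3,2.4)$, and the four values on the
right have modulus less than $0.43$. Hence $n_{+-}=1$. After division by $e$, the
four values are $0$, $9/2$ and $9/4\pm3\rho/(2\sqrt e)$, where
$3\rho/(2\sqrt e)>7$. None of them lies in $(2.3,2.4)$.

\textit{(b) The case $b\ne0$, first two possibilities in (\ref{options}).}
The first one is excluded since $z\ne0$. The second one reads
\[
\tfrac9{16}\big(1-\tfrac e2+(1+2\varepsilon)z\big)^2
-\big((1+e\beta)z-\tfrac94e\big)\big(\tfrac32+(\beta+\varepsilon)z\big)=0 .
\]
This has the form $c_2z^2+c_1z+c_0=0$, with $c_2>0.21$, $c_0>0.56$ and
$|c_1|<0.42$. It has no real root.

\textit{(c) The case $b\neq0$, third possibility in (\ref{options}).} Now
$z=3/(4(\beta+\varepsilon))\in(2.18,2.35)$, so $h<0$ and $g<0$. From (\ref{pw}) and
(\ref{param}),
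\begin{gather*}
\tau^2=-\frac32+z\Big(\frac12-\frac{2\varepsilon}e\Big),\qquad
M_c=\frac{(1+2\varepsilon)z}2-\frac{2-e}4,\\
E_c=6-3e+\tfrac32e^2-z(2-3e+12\varepsilon-2e\varepsilon).
\end{gather*}
The inequality $Ne\ge1/12$ gives $\varepsilon/e<0.21$. Therefore
\begin{equation}
-\tfrac32<\tau^2<0,\qquad M_c>0,\qquad E_c>0.9 .\label{signs}
\end{equation}
Put $y_j=1/\nu_j$, so that $\sum y_j=E/(6eM_\tau)$. Since $4\Theta=17k^2-4a$,
relation (\ref{rel3}) becomes
\begin{equation}
\sum_{j=1}^3(n_j-1)y_j=N-1\ge1 .\label{missing}
\end{equation}

By (\ref{Pi}), the only real $\nu$ for which $\Pi(\nu)$ is real are $1$ and $-e/2$.
By (\ref{Pival}), $\Pi$ is negative at both. So no $y_j$ is real. Nor can the three
imaginary parts $\Im y_j$ have the same sign. In that case $\arg\Pi$ would be
strictly monotone on the real line, and $\Pi(1)$, $\Pi(-e/2)$ would have opposite
signs (this is the argument of the Hermite--Biehler theorem).

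We claim that $n_j\le1$ for all $j$. By Lemma \ref{lemPW} we need only consider the
case where $y_1/y_2\in(0,1]$, after relabeling. Then $\Im y_2\,\Im y_3<0$ and
$n_3\le1$, and (\ref{missing}) reads
\[
sy_2+(n_3-1)y_3=N-1,\qquad s=(n_1-1)\frac{y_1}{y_2}+n_2-1\in\mathbb R .
\]
As $y_2$ is not real, $n_3=0$, and the imaginary part gives $s<0$. This implies
$n_2\le1$. It also implies $n_1\le1$ when $y_1=y_2$, and when $y_1\neq y_2$ that
inequality follows from Lemma \ref{lemPW}. The claim is proved.

So $1-N$ is the sum of some of the $y_j$, and of at least two since none is real.
Define
\[
W=E+6e(N-1)M_\tau=W_c+W_1k\tau,\qquad W_c>0.9,\quad W_1\in\mathbb R .
\]
Since $W\neq0$, it is not the sum of all three. So, after relabeling, $y_1+y_2=1-N$
and $y_3=W/(6eM_\tau)$. The other two symmetric functions of the roots of
(\ref{Pi}) give $y_1y_2=4\tau^2/W$, and then
\[
24e\tau^2M_\tau=W\big((N-1)W-12k\tau\big).
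\]
The imaginary and real parts of this equality are
\begin{gather*}
(N-1)W_1=6+\frac{12e\tau^2}{W_c},\\
24e\tau^2M_c=(N-1)W_c^2+e\tau^2W_1\big((N-1)W_1-12\big).
\end{gather*}
By (\ref{signs}), the first gives $5<(N-1)W_1<6$. In the second, the left hand side
is then negative and the right hand side positive. This contradiction ends the case
$k\ne0$.

\subsection{Two families of poles, $k=0$}

Assume $N^*=1$ and $k=0$. Then
\[
a=-\frac{2b}3-\frac{(1+3e)h}6,\qquad
g=-\frac{4(2+e)b+2(1+3e)h}{12+e},\qquad \frac5{12}<Q<0.421 .
\]
If $b=0$, relation (\ref{rel2}) reads $Neh^4=4Qg^4$, with $|g|\le0.19|h|$. This
forces $h=g=0$, contrary to (\ref{nondeg}). So $b\ne0$. The relations (\ref{rel2})
and (\ref{options}) are homogeneous in $(a,b)$, so we may divide $a,h,g,\Theta$ by
$b$ and set $b=1$. They become
\begin{gather}
Nh(h+1)(1+eh^2)=Qg(g+1)(4g^2+e),\label{k0a}\\
\Theta(\Theta+a)\in\Big\{0,\frac e4\Big\},\qquad
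\Theta=\frac{Neh}2-g,\qquad
\Theta+a=e\Big(\frac{Nh}2+\frac{a+4}{12+e}\Big).\label{k0b}
\end{gather}

\textit{(a) Localization of $h$.} With $H=|h+1/2|$, one has
$|g+1/2|\le0.085+0.187H$. If $g(g+1)\ge0$, it follows that $H>2.2$,
$|g+1/2|<0.23H$ and $|g|<0.46H$. The right hand side of (\ref{k0a}) is then less than
$0.02H^4$, while the left hand side is at least $(H^2-1/4)h^2/12>0.04H^4$.

Therefore $g(g+1)<0$, and (\ref{k0a}) gives $-1<h<0$. This implies
$0.49<|g|<0.68$ and
\begin{equation}
N|h|(1-|h|)=Q\,|g|(1-|g|)\,\frac{4g^2+e}{1+eh^2}<0.18 .\label{k0c}
\end{equation}
Since $N\ge2$, either $|h|<0.1$ or $|h|>0.9$.

\textit{(b) The case $|h|<0.1$.} Then $N|h|<0.2$ and $-2/3<a<-0.64$. Hence
$0<\Theta<0.68$ and $0.17<(\Theta+a)/e<0.28$. So $0<\Theta(\Theta+a)<e/5$, contrary
to (\ref{k0b}).

\textit{(c) The case $h=-1+\vartheta$, $0<\vartheta<0.1$.} Now
\[
-2a=1-e+\frac{(1+3e)\vartheta}3,\qquad
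2|g|=1-\frac{5e-4(1+3e)\vartheta}{12+e},
\]
and $\Theta+a<0$. By (\ref{k0b}), $\Theta=-ey/2$, where either $y=0$, or $y>0$ and
\begin{equation}
(1-y)(1+ey)=\tfrac13(1+3e)\vartheta y .\label{k0d}
\end{equation}
In both cases $0\le y<1$, and the definition of $\Theta$ gives
\begin{equation}
Ne(1-\vartheta)=2|g|+ey .\label{k0e}
\end{equation}
Thus $Ne>0.98$ and $N\ge24$, and (\ref{k0c}) gives $\vartheta<0.0084$. It follows that
\[
0.982<2|g|<1.004,\qquad 0.2499<|g|(1-|g|)\le0.25,\qquad
0.966<\frac{4g^2+e}{1+eh^2}<1.01 .
\]
Inserting these bounds into (\ref{k0c}), (\ref{k0e}) and (\ref{k0d}), we obtain
\[
0.1<N\vartheta<0.108,\qquad\vartheta<0.0045,\qquad 0.98<Ne<1.06,\qquad
0.094<\frac\vartheta e<0.111,
\]
and $y=0$ or $0.998<y<1$. Relation (\ref{k0e}) can be written
\[
N-\frac1e=N\vartheta-\frac5{12+e}+\frac{4(1+3e)}{12+e}\,\frac\vartheta e+y ,
\]
where the first three terms on the right add up to a number in $(-0.286,-0.265)$.

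It remains to use the arithmetic conditions in (\ref{range}). Since $N-N_0$ is $0$
or $1$, the number $\Delta=N_0-1/e$ lies in one of the intervals
\[
(-1.29,-1.26),\qquad(-0.29,-0.26),\qquad(0.71,0.74).
\]
Accordingly, the integer $6eN_0^2-6N_0=6\Delta(1+e\Delta)$ lies in
\[
(-7.8,-7.1),\qquad(-1.8,-1.5),\qquad\text{or}\qquad(4.2,4.6).
\]
None of these intervals contains an integer.

Every case is contradictory. Hence $S$ has no branched pole, and the theorem
follows from section \ref{secSurface}.\hfill$\square$

\section{Domain of applicability of the result}\label{secDomain}

The theorem applies whenever $M$ belongs to a differential field of transcendence
degree one over $\mathbb C$, since $M$ and $M'$ are then algebraically dependent.
Besides the classes explored by truncation methods, this includes
\begin{enumerate}
\item the algebraic functions of $\xi$, of one exponential, or of one elliptic
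function;
\item the functions defined implicitly by $\xi=\int f(M)\,\D M$, with $f$ algebraic
of any degree and any genus.
\end{enumerate}
None of these classes contains a new traveling wave of CGL3, for any value of the
parameters. In particular the homoclinic hole observed by van Hecke
\cite{vanHecke}, which is not one of the four known solutions, obeys no subequation.

The proof uses the reality of the parameters, the condition $\Im(q/p)\ne0$ and the
cubic nonlinearity. It makes no claim about the case where $q/p$ is real, about the
quintic equation, or about subequations of second order.

\section{Conclusion}

For CGL3, the singlevaluedness assumed in \cite{MC2003} is a consequence of the
existence of a subequation, including when the Fuchs indices are rational and the
Puiseux series are infinitely many. The search over the degree $m$ can be stopped
at $m=4$. The four meromorphic families of \cite{CMNW2023} exhaust the first order
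algebraic subequations, and there is none of codimension zero, whether singlevalued
or multivalued.

\end{document}
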